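# Inverse localization at every point of an integrable polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every rational rectangle and integrable triangle, we determine exactly the points at which rescaled Dirichlet or Neumann eigenfunctions approximate all solutions of the Helmholtz equation. The square has five exceptional interior points, the hemiequilateral triangle has two, and the equilateral triangle has one. A single orthonormal eigenbasis produces all solutions at all other interior points. We also show that a sequence of eigenvalues gives approximation at most points if and only if its multiplicities tend to infinity. For every positive Robin parameter, the property fails on rational rectangles and on the equilateral triangle.

## 1. Introduction

Let MW be the space of real solutions of $\Delta\varphi+\varphi=0$ on $\mathbb R^d$, called *waves*, with locally uniform (equivalently, $C^\infty$) convergence. Let $\mathrm{MW}^s$ be the Banach space of waves with $\sup(1+|x|)^{(d-1)/2}|\varphi(x)|<\infty$. Write $\|\varphi\|_r=\sup_{|x|\le r}|\varphi(x)|$.

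For a real eigenfunction $u$ with eigenvalue $\lambda>0$, put
$$R_zu(x)=u(z+x/\sqrt\lambda).$$
The eigenfunctions used below are trigonometric sums, so $R_zu\in\mathrm{MW}$. Let $L(z)$ be the set of all limits of $R_zu_j$ with $\lambda_j\to\infty$, with no normalization imposed. *Inverse localization holds at $z$* if $L(z)=\mathrm{MW}$.

Call a family of waves *thin* if, for each $r$, the waves at positive $\|\cdot\|_r$-distance from it form a dense open set, both in MW and in $\mathrm{MW}^s$. Inverse localization *fails strongly* if the family of all $R_zu$, over all $z$ and $u$, is thin.

### Previous results

The integrable polygons are the rectangles and the equilateral, right isosceles and hemiequilateral triangles. Call such a polygon *rational* unless it is a rectangle whose squared aspect ratio is irrational. The best results I know are those of Enciso, García-Ruiz and Peralta-Salas [1, Theorems A–C], which follow their work on flat tori [2].

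1. On a rational polygon, along sequences of eigenvalues whose lattice points equidistribute, a given wave is approximated at all $z$ outside a set whose measure tends to zero. The eigenfunctions constructed depend on the wave and on $z$.
2. At a prescribed point, waves with suitable reflection symmetries are approximated. The centre of the square shows that some restriction is needed.
3. Inverse localization fails strongly on irrational rectangles. It also fails strongly on the square and the equilateral triangle for sufficiently small Robin parameter. This uses theorems of Rudnick and Wigman [3, 4].

These results do not identify any point at which all waves occur.

### New results

Write a positive rational as $\rho=2^tA_0/B_0$ with $A_0,B_0$ odd, and define $F(\rho)\subset\mathbb R$ by the following table.

| | $t<0$ or $t=1$ | $t=0$ | $t=2$ | $t\ge3$ |
|---|---|---|---|---|
| $A_0+B_0\equiv0 \pmod 8$ | $\mathbb R$ | $\frac12\mathbb Z$ | $\frac14\mathbb Z$ | $\frac12\mathbb Z$ |
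| otherwise | $\mathbb R$ | $\frac14\mathbb Z$ | $\frac18\mathbb Z$ | $\frac12\mathbb Z$ |

Define the *exceptional set* $E(P)$ of an open rational polygon $P$ as follows.

- **Rectangle** $(0,l_1)\times(0,l_2)$, with $\rho=l_2^2/l_1^2$: the points $(al_1,bl_2)$ with $a=\frac12$ and $b\in F(\rho)$, or with $b=\frac12$ and $a\in F(1/\rho)$. For the unit square these are $(\frac12,\frac12)$, $(\frac12,\frac12\pm\frac14)$ and $(\frac12\pm\frac14,\frac12)$.
- **Right isosceles triangle** $\{0<b<a<1\}$: the altitude $a+b=1$ and the points $(\frac12,\frac14)$, $(\frac34,\frac12)$.
- **Equilateral triangle:** the centroid.
- **Hemiequilateral triangle**, with vertices labelled by their angles: the points $\frac18(3V_{30}+3V_{60}+2V_{90})$ and $\frac18(V_{30}+3V_{60}+4V_{90})$.

**Theorem 1.** *Let $P$ be a rational integrable polygon, with Dirichlet or Neumann conditions.*

*(i) There is an orthonormal eigenbasis $(u_n)$ of $L^2(P)$ such that, for every $z\in P\setminus E(P)$, every wave is the limit of a subsequence of $(R_zu_n)$.*

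*(ii) If $z\in E(P)\cup\partial P$, the family of all rescaled eigenfunctions at $z$ is thin.*

Thus the symmetry hypothesis is removed wherever this is possible. The eigenfunctions are also normalized, and the basis depends on neither the wave nor the point. Theorem 4 below describes $L(z)$ at every point, including the exceptional ones, in every dimension.

Part (i) passes to the rational almost integrable polygons of [1], which are tiled by reflected copies of $P$. The $u_n$ extend by reflection to orthogonal eigenfunctions of equal norm. They give all waves at every point outside the copies of $E(P)\cup\partial P$.

Next we replace equidistribution by a necessary and sufficient condition. Let $V_\lambda$ be the real eigenspace of $\lambda>0$.

**Theorem 2.** *Let $P$ be an integrable polygon, with Dirichlet or Neumann conditions. For every wave $\varphi$ and all $r,\varepsilon>0$ there is a constant $K$ such that, for every eigenvalue $\lambda>0$,*
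$$\Big|\Big\{z\in P:\inf_{u\in V_\lambda}\|R_zu-\varphi\|_r\ge\varepsilon\Big\}\Big|\le\frac K{\dim V_\lambda}.$$
*Conversely, for each $M$, the family of all $R_zu$ with $z\in\overline P$, $u\in V_\lambda$ and $\dim V_\lambda\le M$ is thin.*

Finally we remove the smallness assumption on the Robin parameter.

**Theorem 3.** *Let $P$ be a rational rectangle or an equilateral triangle, with boundary condition $\partial_\nu u+\sigma u=0$. For every $\sigma\in(0,\infty)$, the eigenvalue multiplicities are bounded and inverse localization fails strongly.*

Ellipses, also treated in [1], are not considered here.

## 2. The local limits at an arbitrary point

Let $P\subset\mathbb R^d$, $d\ge2$, be an *alcove*: a bounded open convex polytope that is a fundamental domain for the group generated by the reflections in its faces. The planar alcoves are the integrable polygons. With the origin at a suitable vertex, the group is $\Gamma\rtimes W$, where $\Gamma$ is a lattice and $W\subset O(d)$ is finite.

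Let $\mathbb T=\mathbb R^d/\Gamma$, let $\Lambda$ be the dual lattice, and put $e(t)=e^{2\pi it}$. Call $P$ *rational* if the scalar product on $\Lambda$ is a multiple of an integral one. In the plane this agrees with the earlier definition. A *shell* is a nonempty intersection of $\Lambda$ with a sphere of positive radius centred at $0$.

Let $\chi=\det$ for Dirichlet conditions and $\chi=1$ for Neumann conditions. The eigenfunctions of $P$ are the restrictions of the eigenfunctions of $\mathbb T$ satisfying $u\circ w=\chi(w)u$ for $w\in W$ [5]. So the complexified eigenspace of $4\pi^2|\xi|^2$ is spanned by the functions
$$U_\xi(x)=\sum_{w\in W}\chi(w)e(w\xi\cdot x),$$
with $\xi$ in the corresponding shell. Put
$$v_z(\xi)=(e(w\xi\cdot z))_{w\in W}\in\mathbb C^W,\qquad \psi_{v,\theta}(x)=\sum_w\chi(w)v_we^{iw\theta\cdot x}.$$
Then
$$R_zU_\xi=\psi_{v_z(\xi),\,\xi/|\xi|}.\tag{1}$$
For a shell $C$, define
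$$S(z,C)=\operatorname{span}\{v_z(\xi):\xi\in C\},$$
$$M(z,C)=\{\varphi\in\mathrm{MW}:(\chi(w)\varphi(wx))_{w}\in S(z,C)\text{ for all }x\}.$$

Call $z\in\mathbb T$ **good** if $S(z,C)=\mathbb C^W$ for some shell $C$. Call a finite subset of $\mathbb T$ *independent on $C$* if the functions $\xi\mapsto e(\xi\cdot y)$, for $y$ in the subset, are linearly independent on $C$. Thus $z$ is good exactly when $Wz$ has $|W|$ points and is independent on some shell.

The good set is open, is $W$-invariant, and misses $\partial P$. Since $v_z(s\xi)=v_{sz}(\xi)$,
$$sz\text{ is good for some integer }s\ge1\ \Longrightarrow\ z\text{ is good}.\tag{2}$$

**Theorem 4.** *Let $P$ be a rational alcove, with Dirichlet or Neumann conditions.*

*(a) For every $z\in\overline P$, the set $L(z)$ is the closure of $\bigcup_CM(z,C)$.*

*(b) There is a real orthonormal eigenbasis $(u_n)$ such that, for every $z\in\overline P$, the set of cluster points of $(R_zu_n)$ is $L(z)$.*

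*(c) If $z$ is good, then $L(z)=\mathrm{MW}$. Otherwise the rescaled eigenfunctions at $z$ form a thin family.*

*(d) The points of $P$ that are not good lie in finitely many hyperplanes.*

We use the standard fact that Fourier transforms of polynomial densities on the unit sphere approximate every wave locally uniformly [2, Theorem 3.1]. Hence $\mathrm{MW}^s$ is dense in MW, and every wave is a limit of linear combinations of plane waves $e^{i\theta\cdot x}$, $|\theta|=1$.

**Lemma 5.** *The following families are thin:*

*(a) the waves for which the functions $\varphi\circ w$, $w\in W$, are linearly dependent;*

*(b) the waves that are linear combinations of at most $M$ plane waves.*

*Proof.* In (b), the functions $\partial_1^j\varphi$, $0\le j\le M$, are linearly dependent. In either case, take the Gram determinant of the listed functions in $L^2(\{|x|<r/2\})$. It is a polynomial on MW that vanishes on the family. It is continuous for $\|\cdot\|_r$, by interior elliptic estimates.

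This polynomial is not identically zero. In (a), test it on $\cos(\theta\cdot x+1)$ with generic $\theta$. In (b), test it on a sum of $M+1$ cosines in generic directions. By density it is not identically zero on $\mathrm{MW}^s$ either. So it is nonzero on a dense subset of each space, and such waves have positive distance from the family. Having positive distance is an open condition. ∎

The obstruction (b) is also used in [1, 2]. The next lemma is a case of weak approximation, proved by the classical Cayley transform.

**Lemma 6.** *Let $P$ be rational. Let $\xi_1,\dots,\xi_k$ lie in one shell, with repetitions allowed, and let $q\ge1$ be an integer. Let $O_1,\dots,O_k$ be nonempty open subsets of the unit sphere. Then some shell contains points $\eta_i\equiv\xi_i\pmod{q\Lambda}$ with $\eta_i/|\eta_i|\in O_i$.*

*Proof.* Let $Z$ be the ring of rationals with denominator prime to $q$. In a basis of $\Lambda$, the skew-adjoint matrices form a subspace defined over $\mathbb Q$. Those with entries in $qZ$ are therefore dense in it.

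For such a matrix $J$, the number $\det(I-J)$ is a unit of $Z$. So the rotation $(I+J)(I-J)^{-1}$ has entries in $Z$ and is congruent to $I$ modulo $q$. These rotations are dense in $SO(d)$. Choose such rotations $\Theta_i$ with $\Theta_i\xi_i/|\xi_i|\in O_i$. Take $\eta_i=s\Theta_i\xi_i$, where $s\equiv1\pmod q$ is a positive integer clearing all denominators. ∎

**Proof of Theorem 4.**

*Step 1: the obstruction.* An eigenfunction has the form $u=\sum_{\xi\in C}a_\xi e(\xi\cdot x)$ with $a_{w\xi}=\chi(w)a_\xi$. Hence
$$\chi(w)R_zu(wx)=\sum_{\xi\in C}a_\xi e^{i\xi\cdot x/|\xi|}\,v_z(\xi)_w.$$
So $R_zu\in M(z,C)$. To prove (a) and (b), it now suffices to construct a basis for which every element of every $M(z,C)$ is a cluster point of $(R_zu_n)$.

*Step 2: generators of $M(z,C)$.* Since $v_z(g\xi)_w=v_z(\xi)_{wg}$, the space $S=S(z,C)$ is invariant under right translations of $W$. So the orthogonal projection onto $S$ commutes with them. If $p\in S$ is the projection of the delta function at the identity, it follows that $f_{\rm id}=\sum_wp_wf_{w^{-1}}$ for $f\in S$. Every $\varphi\in M(z,C)$ therefore satisfies
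$$\varphi(x)=\sum_w\chi(w)p_w\varphi(w^{-1}x).$$
The operator on the right maps $e^{i\theta\cdot x}$ to $\psi_{p,\theta}$. Approximate $\varphi$ by combinations of plane waves. Given $r$ and $\varepsilon$, we obtain a finite sum with $\xi_i\in C$ such that
$$\Big\|\varphi-\operatorname{Re}\sum_ic_i\psi_{v_z(\xi_i),\theta_i}\Big\|_r<\varepsilon.\tag{3}$$

*Step 3: a normalized approximation at a torsion point.* Let $H_z$ be the closure of $\mathbb Zz$ in $\mathbb T$. It is the product of a torus and a finite group, so its torsion points are dense in it. Choose $y\in H_z$ of finite order $q$, so close to $z$ that (3) holds with $v_y$ in place of $v_z$. The vector $v_y(\eta)$ depends only on $\eta$ modulo $q\Lambda$.

Put $\kappa=(|W||P|)^{1/2}$ and fix an integer $k>\kappa^2\sum|c_i|^2$. Lemma 6 gives, on one shell:

- points $\eta_{ij}\equiv\xi_i$, for $1\le j\le k$, with directions arbitrarily close to $\theta_i$;
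- points $\eta\equiv\eta'\equiv\xi_1$, with directions arbitrarily close to $\theta_1$.

We may require all these points to have trivial stabilizers and distinct $W$-orbits. The corresponding functions $U$ are then orthogonal in $L^2(P)$, each of norm $\kappa$. So
$$f_0=\operatorname{Re}\frac1k\sum_{i,j}c_iU_{\eta_{ij}}$$
has norm less than $1$. Either the real or the imaginary part of $U_\eta-U_{\eta'}$ has norm at least $\kappa$; call it $g$. For some $t\in[0,2/\kappa]$, the eigenfunction $f=f_0+tg$ has norm $1$.

By (1), $R_yg$ is arbitrarily small, and $R_yf_0$ is arbitrarily close to $\operatorname{Re}\sum c_i\psi_{v_y(\xi_i),\theta_i}$. We can thus arrange that
$$\|f\|_{L^2(P)}=1,\qquad\|R_yf-\varphi\|_r<\varepsilon.\tag{4}$$

*Step 4: one basis for all points.* We use integer dilations, as in [1, §4]. For an integer $s\ge1$, the function $f(s\,\cdot)$ is an eigenfunction with the same $L^2(P)$ norm as $f$. Its eigenvalue is $s^2$ times that of $f$, and
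$$R_z(f(s\,\cdot))=R_{sz}f.$$

Take a countable dense subset of the unit sphere of each $V_\lambda$. List all these functions as $f_1,f_2,\dots$, repeating each infinitely often. Recursively choose sets $I_j$ of $j$ consecutive positive integers so that the functions $f_j(s\,\cdot)$, for $j\ge1$ and $s\in I_j$, have distinct eigenvalues. They are orthonormal. Complete them to an eigenbasis $(u_n)$.

Now fix $z,\varphi,r,\varepsilon$ as in Step 2. We may take $f$ in (4) from our list. Translation by $z$ is minimal on $H_z$, so the positive integers $s$ with $\|R_{sz}f-\varphi\|_r<\varepsilon$ have bounded gaps. They meet $I_j$ for all large $j$. Since $f_j=f$ infinitely often, $\|R_zu_n-\varphi\|_r<\varepsilon$ for infinitely many $n$. This proves (a) and (b).

*Step 5: parts (c) and (d).* Part (c) follows from (a), Step 1 and Lemma 5(a).

For (d), fix $\xi\in\Lambda$ with trivial stabilizer and put $D(z)=\det(e(wg\xi\cdot z))_{w,g\in W}$. This trigonometric polynomial is nonzero, because the frequency $|W|\xi$ occurs exactly once in its expansion. If $z$ is not good, (2) gives $D(sz)=0$ for all $s\ge1$. By the Vandermonde determinant, two distinct frequencies $\alpha,\alpha'$ of $D$ then satisfy $(\alpha-\alpha')\cdot z\in\mathbb Z$. Only finitely many such hyperplanes meet $P$. ∎

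Waves with $\varphi\circ w=\chi(w)\varphi$ for all $w$ belong to every $L(z)$. Indeed, $\sum_gv_z(sg\xi)$ is a nonzero constant vector when $sz$ is close to $0$.

## 3. Proof of Theorem 1

By Theorem 4, it suffices to show that $E(P)$ is the set of points of $P$ that are not good.

### 3.1. Rectangles

Write $\rho=A/B$ in lowest terms, and let $t=\operatorname{ord}_2\rho$. The shells are the sets $\{(m,n)\in\mathbb Z^2:Am^2+Bn^2=N\}$. The four characters attached to $z=(al_1,bl_2)$ span the same space as the four products
$$\{\cos,\sin\}(\pi ma)\cdot\{\cos,\sin\}(\pi nb).$$
These have different symmetries under sign changes of $m$ and $n$. So $z$ is good exactly when, on some shell, none of them vanishes identically.

If $a,b\ne\frac12$, the shell through $(1,1)$ works. The same argument shows that, in a rational box of any dimension, all interior points off the mid-hyperplanes are good.

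By symmetry it remains to treat $a=\frac12$. We allow any real $b$. The condition becomes:

> $(*)$ Some shell has points with $m$ even and points with $m$ odd. On each of these two classes, neither $\cos\pi nb$ nor $\sin\pi nb$ vanishes identically.

Two points of a shell satisfy
$$\operatorname{ord}_2(n^2-n'^2)=t+\operatorname{ord}_2(m^2-m'^2).\tag{5}$$
A difference of two squares has valuation $0$ if their parities differ, at least $2$ if they agree, and at least $3$ if both are odd.

**Case $t<0$ or $t=1$.** By (5), the parity of $m$ is constant on each shell. So $(*)$ fails.

**Case $b\in\frac12\mathbb Z$.** If $b\in\mathbb Z$, the sine vanishes identically. Otherwise $(*)$ requires all four classes of $(m,n)$ modulo $2$. Then (5) gives both $t\ge2$ and $t\le-2$. So $(*)$ fails.

**Case $t\ge3$, $b\notin\frac12\mathbb Z$.** For odd $k$, the two points $(\frac{B\pm k}2,\frac{Ak}4\mp1)$ lie on one shell and have opposite parities of $m$. It suffices to have $2nb\notin\mathbb Z$ at both. If $2b$ is rational and an odd prime $p$ divides its denominator, take $k=p$. Otherwise take $k=1$, so that both values of $n$ are odd. Thus $(*)$ holds.

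**Case $t=0$, $b\notin\frac14\mathbb Z$.** Use the points $(\frac{B\pm k}2,\frac{Ak\mp1}2)$. Take $k=p$ if there is a prime $p$ as above. Otherwise take $Ak\equiv3\pmod8$, so that neither value of $n$ is divisible by $4$. Again $(*)$ holds.

**Case $t=0$, $b\in\frac14+\frac12\mathbb Z$.** We show that $(*)$ holds exactly when $8\mid A+B$.

Suppose that $(*)$ holds. By (5), $n$ is even in one class and odd in the other. The first class must contain points with $n\equiv0$ and $n\equiv2\pmod4$. By (5), their $m$-coordinates are $0$ and $2$ modulo $4$, in some order. So $4\mid N$. In the other class both coordinates are odd, so $N\equiv A+B\pmod8$.

If the two points were $(2,0)$ and $(0,2)$ modulo $4$, we would have $A\equiv N/4\equiv B\pmod4$. This contradicts $4\mid A+B$. Hence one of them is $(0,0)$ modulo $4$. So $16\mid N$ and $8\mid A+B$.

Conversely, if $8\mid A+B$, then $-A/B=\gamma^2$ for a $2$-adic unit $\gamma$. The conic $Am^2+Bn^2=64A$ contains $(8,0)$, $(10,6\gamma)$ and $(17,15\gamma)$. It has a rational parametrization, so its rational points are $2$-adically dense. Approximate the last two points modulo $4$ by rational points, and multiply all three by a common odd denominator. The resulting shell satisfies $(*)$.

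**Case $t=2$.** If both parities of $m$ occur, (5) forces every $n$ to be even. Replacing $n$ by $n/2$ shows that $(*)$ for $(\rho,b)$ is equivalent to $(*)$ for $(\rho/4,2b)$.

Together, these cases show that $(*)$ fails exactly when $b\in F(\rho)$.

### 3.2. The right isosceles triangle

Here $\Gamma=2\mathbb Z^2$, the group $W$ consists of the signed permutations, and the shells are $m^2+n^2=N$.

If $a+b=1$, the characters of $(a,b)$ and $(-b,-a)$ have the constant ratio $(-1)^{m+n}=(-1)^N$. So the altitude contains no good point. The other two points of $E(P)$ are not good, because four of their eight characters are already dependent by the case of the square.

For the converse, split the characters by their symmetries under sign changes and under $m\leftrightarrow n$. The point $(a,b)$ is good if, on some shell:

1. neither of $\cos\pi ma\cos\pi nb\pm\cos\pi mb\cos\pi na$ vanishes identically;
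2. neither of $\sin\pi ma\sin\pi nb\pm\sin\pi mb\sin\pi na$ vanishes identically;
3. $\cos\pi ma\sin\pi nb$ and $\cos\pi mb\sin\pi na$ are linearly independent.

Put $X=\cos\pi a$ and $Y=\cos\pi b$, and assume $|X|,|Y|<1$ and $X^2\ne Y^2$. This holds in $P$ off the altitude. Evaluate at $(1,2)$ and $(2,1)$. The three conditions hold if, respectively,
$$(Y\pm X)(2XY\mp1)\ne0,\qquad Y\pm X\ne0,\qquad XY(Y^2-X^2)\ne0.$$
So $z$ is good if $XY\notin\{0,\pm\frac12\}$.

Suppose $XY=\pm\frac12$. Then $1<X^2+Y^2<\frac54$. The corresponding numbers for $2z$ are $X'=2X^2-1$ and $Y'=2Y^2-1$. They are distinct, lie in $(-1,1)$, and satisfy $-X'Y'=X'+Y'\in(0,\frac12)$. So $2z$ is good, and hence so is $z$.

Suppose $XY=0$. Up to $W$, we have $z=(\frac12,b)$, and we must treat $b\notin\frac14\mathbb Z$. Put $\beta=\pi b$ and evaluate at $(0,5)$ and $(4,3)$. Condition 1 holds because $\cos5\beta$ and $\cos3\beta$ are not both zero. Condition 2 holds because $\sin4\beta\ne0$. Up to sign, the determinant in condition 3 is
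$$\sin5\beta\cos4\beta+\sin3\beta=\tfrac12\sin\beta\,(c+2)(c^3-c^2-c+2),\qquad c=2\cos2\beta.$$
The cubic is irreducible and has discriminant $-59$, so it has no totally real root. This settles rational $b$. For irrational $b$, some multiple $sz=(\frac12,sb)$ with $s\equiv1\pmod4$ avoids the finitely many zeros of the expressions above. Then (2) applies.

### 3.3. The equilateral triangle

Identify $\Lambda$ with $\mathcal O=\mathbb Z[\omega]\subset\mathbb C$, where $\omega=e(1/3)$. Let $\mu_6$ be its group of units. Put $x_j=e(\omega^j\cdot z)$, where the dot is still the real scalar product. These coordinates identify $\mathbb T$ with the triples of unit complex numbers satisfying $x_1x_2x_3=1$. The group $W=S_3$ permutes them, and the mirrors are $x_i=x_j$. Put
$$\tau=x_1+x_2+x_3,\qquad\delta=\prod_{i<j}(x_i-x_j).$$
The centroid corresponds to $\tau=0$. The standard symmetric function identities give
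$$\bar\delta=-\delta,\qquad |\delta|^2=27-18|\tau|^2-|\tau|^4+8\operatorname{Re}\tau^3,$$
$$\tau(2z)=\tau^2-2\bar\tau,\qquad\delta(2z)=\delta\,(|\tau|^2-1).$$

For a function $g$ on $S_3$, put $g^+=\sum_wg(w)$ and $g^-=\sum_w\operatorname{sgn}(w)g(w)$. Dedekind's factorization of the group determinant of $S_3$ reads
$$\det\big(g(ww'^{-1})\big)=\tfrac14\,g^+g^-\big(3(g^2)^--g^+g^-\big)^2,\tag{6}$$
where $g^2$ is the pointwise square.

The shell $\sqrt{-3}\,\mu_6$ is one $S_3$-orbit, and corresponds to $g(w)=x_{w1}/x_{w3}$. The three factors in (6) are $|\tau|^2-3$, $\delta$ and $2\delta|\tau|^2$. So an interior point is good if $|\tau|^2\notin\{0,3\}$.

If $|\tau|^2=3$, then $\delta\ne0$ gives $\frac92<\operatorname{Re}\tau^3\le3\sqrt3$. Therefore $|\tau(2z)|^2=21-4\operatorname{Re}\tau^3\in(0,3)$, and $\delta(2z)\ne0$. We have shown:
$$\delta\tau\ne0\ \Longrightarrow\ S_3z\text{ is independent on }\sqrt{-3}\,\mu_6\text{ or on }2\sqrt{-3}\,\mu_6.\tag{7}$$

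At the centroid, the three rotations give the characters $e(\xi\cdot z)\epsilon(\xi)^j$, $j=0,1,2$. Here $\epsilon$ is a cubic character of the additive group $\mathcal O$, with kernel $\sqrt{-3}\,\mathcal O$. Since $\epsilon(\xi)=1$ exactly when $3$ divides $|\xi|^2$, it takes at most two values on any shell. So the centroid is not good.

*Remark.* By Step 1, a local limit at the centroid is either invariant under the three rotations or has zero average under them. Thus $J_1(r)\sin\theta+J_3(r)\sin3\theta$ is not a local limit there. The single reflection symmetry listed for this triangle in [1, Appendix B] is therefore insufficient at the centroid.

### 3.4. The hemiequilateral triangle

Keep the same torus, now with $W=S_3\times\{\pm1\}$. The additional mirrors are $x_i=1$. Call a point *regular* if it lies on no mirror.

Write $[t_1,t_2,t_3]$ for the point with $x_j=e(t_j)$. The triangle has vertices $V_{30}=0$, $V_{60}=[1,1,-2]/3$ and $V_{90}=[1,0,-1]/2$. Its interior points of order dividing $n$ are
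$$[a,b,-a-b]/n,\qquad a>b>0,\quad2a+b<n,$$
with $a,b$ integers. There are none for $n<6$, and one for $n=6$. For $n=8$ they are $[2,1,-3]/8$ and $[3,1,-4]/8$, the two points of $E(P)$.

Up to $W$, multiplication by $\sqrt{-3}$ on $\mathbb T$ is
$$x\mapsto(x_2/x_3,\ x_3/x_1,\ x_1/x_2).$$
It maps orbits to orbits, and (2) holds with $\sqrt{-3}$ in place of $s$. On points of $2$-power order it is an automorphism, preserving order and regularity. It exchanges the two regular orbits of order $8$.

**A determinant.** The shell $C_7=\{|\xi|^2=7\}$ is a single orbit of twelve points. Splitting under $\pm1$ reduces its determinant to (6) for the two functions $g=f\pm\bar f$, where $f(w)=x_{w1}^2/x_{w3}$. Put $X=\tau+\bar\tau$ and $Y=|\tau|^2-1$. Then
$$f^+=Y\tau-2\bar\tau^2,\qquad f^-=\delta\tau,\qquad(f^2)^-=\delta Y(\tau^2-2\bar\tau).$$
For both signs, $(g^2)^-=\delta(\tau-\bar\tau)Y(X+2)$. At a regular point, $\delta$ and $\bar\tau-\tau=\prod(1-x_i)$ are nonzero. Removing these factors from (6), we find that a regular orbit is independent on $C_7$ exactly when none of the following vanishes:
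$$B_1=X,\qquad B_2=Y+2X,\qquad B_3=XY-2X^2+4Y+4,$$
$$B_4=Y(X+1)+X^2-2,\qquad B_5=Y(X+3)-X^2.$$

**The two points of order 8 are not good.** They have $(X,Y)=(0,0)$ and $(-2,2)$, so $B_1$ or $B_3$ vanishes. Thus their orbits are dependent on $C_7$, and hence also on $\sqrt{-3}\,C_7$.

A shell of even norm lies in $2\mathcal O$. It fails because $2z$ is not regular.

For odd norm, note that $v_z(\xi)$ depends only on $\xi$ modulo $8$. The $48$ units of $\mathcal O/8\mathcal O$ split by norm into four classes of twelve. For norms $1,3,5,7$, these are represented by
$$\mu_6\cup3\mu_6,\qquad\sqrt{-3}\,(\mu_6\cup3\mu_6),\qquad\sqrt{-3}\,C_7,\qquad C_7.$$
The last two have just been excluded. In the first two, each $\xi$ is fixed by a reflection, so every $v_z(\xi)$ is orthogonal to $(\det w)_w$.

It remains to show that every other regular point $z$ is good.

**Order a power of a prime $p\ge5$.** Let $\zeta$ be a root of unity of the same order as $z$. Modulo $1-\zeta$ we have $(X,Y)\equiv(6,8)$, and so
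$$(B_1,\dots,B_5)\equiv(6,20,12,90,36).\tag{8}$$
Since $(1-\zeta)\mathbb Z[\zeta]\cap\mathbb Z=p\mathbb Z$, the only possible vanishing is that of $B_2$ for $p=5$. Now
$$B_2=2+\sum_{i\ne j}x_i/x_j+2\sum_i(x_i+x_i^{-1}).$$
Average over Galois conjugates. A root of order $5$ averages to $-\frac14$, and a root of higher $5$-power order averages to $0$. So $B_2=0$ forces at least two of the six numbers $x_i$ and $x_i/x_j$ ($i<j$) to have order $5$. The two corresponding vectors span a sublattice of index at most $3$ in $\mathcal O$. Hence $5z=0$, which is impossible for a regular point.

**Order a power of 3.** Replace $z$ by the last regular term of the sequence $(\sqrt{-3})^kz$. Then two coordinates of $\sqrt{-3}\,z$ coincide, which means that some $x_i^3=1$. Up to $W$, we have $x=(\omega t,\omega/t,\omega)$. So $\tau=-\omega X$ and $Y=X^2-1$. Regularity gives $X\ne0$, and (8) gives $B_2\ne0$. Finally,
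$$B_3=XB_2,\qquad B_4=B_5=X^3+2X^2-X-3.$$
This cubic is irreducible with discriminant $-31$, whereas $X$ is totally real. So $z$ is good.

**Order a power of 2, at least 16.** Replace $z$ by the last regular point of order at least $16$ in the sequence $2^kz$. Then $2z$ is either nonregular, or regular of order $8$.

In the first case, some $x_i=-1$ or some $x_i=-x_j$. After multiplying by $\sqrt{-3}$ if necessary, we may assume $x=(t,-1/t,-1)$. Then $X=-2$, $Y=2-t^2-t^{-2}$, and
$$(B_1,\dots,B_5)=(-2,\ Y-4,\ 2Y-4,\ 2-Y,\ Y-4).\tag{9}$$
These are nonzero because $t^8\ne1$.

In the second case, we may similarly assume $2z=[1,3,4]/8$. Then $z$ is one of
$$[1,3,12]/16,\quad[9,11,12]/16,\quad[9,3,4]/16,\quad[1,11,4]/16.$$
Up to permutation, these are odd multiples of one another. At the first, $X\approx2.613$ and $Y\approx0.801$. The values $B_i$ are approximately $2.6,\ 6.0,\ -4.4,\ 7.7,\ -2.3$, so all four points are good.

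**Other finite orders.** We need three observations.

(α) *Any two distinct points $y,y'$ are independent on $\mu_6$.* If $e(\xi\cdot(y-y'))$ is a constant $c$ on $\mu_6$, then $c^2=c^3=1$. So $y=y'$.

(β) *Let $y$ be a nonregular torsion point, equivalent neither to a vertex nor to $(1,\omega,\omega^2)$. Then $Wy$ is independent on $\mu_6$ or on $\sqrt{-3}\,\mu_6$.*

Up to $W$, the point is $(t,t,t^{-2})$ or $(t,t^{-1},1)$, with $t^2\ne1$ and $t^3\ne1$. Multiplication by $\sqrt{-3}$ sends the second type to the first, so consider the first. Here $Wy=\mu_6y$, and the matrix on $\mu_6$ is a circulant up to ordering. Put $c=t+t^{-1}$. Up to roots of unity, its eigenvalues are
$$c^2+2c-2,\qquad(c-2)(c+1),\qquad(t-t^{-1})(2-c),\qquad(t-t^{-1})(c+1).$$
The last three are nonzero by the assumptions on $t$. The first polynomial is irreducible and has a root below $-2$, whereas all conjugates of $c$ lie in $[-2,2]$.

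(γ) *Let $y,y'$ have coprime orders $q,q'$, and let $\beta,\beta'\in\{1,\sqrt{-3},2\sqrt{-3}\}$. Suppose that $Wy$ is independent on $\beta\mu_6$, and that $\operatorname{Stab}(y)y'$ is independent on $\beta'\mu_6$. Then $W(y+y')$ is independent on some shell.*

Group a linear relation according to the points of $Wy$. Since $\beta'\mu_6$ is $W$-invariant, the two hypotheses give independence on the product $\beta\mu_6\times\beta'\mu_6$. It therefore suffices to find a shell whose reduction modulo $(q,q')$ contains this product.

That problem is symmetric, so assume $3\nmid q$. Each $\zeta\in\mu_6$ equals $\alpha/\bar\alpha$ for some $\alpha\in\mu_6\cup\sqrt{-3}\,\mu_6$. Choose nonzero $\alpha_\zeta,\gamma\in\mathcal O$ whose reductions are $(\alpha,1)$ and $(\beta,\beta')$. Choose a positive integer $s\equiv1\pmod{qq'}$ divisible by all $|\alpha_\zeta|^2$. The points
$$s\gamma\zeta'\alpha_\zeta/\bar\alpha_\zeta,\qquad\zeta,\zeta'\in\mu_6,$$
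lie in one shell and reduce to $(\beta\zeta\zeta',\beta'\zeta')$. This proves (γ).

Now write $z=\sum z_p$ as the sum of its primary components, at least two of which are nonzero. Each is a multiple of $z$. If some $z_p$ is regular and not of order $8$, then $z$ is good by (2). If some $z_p$ is as in (β), its stabilizer has order two, and (α) and (γ) show that $z$ is good.

Otherwise $z=z_2+z_3$, where $z_3$ has order $3$, and $z_2$ either has order $2$ or is regular of order $8$. In the first case $z$ is equivalent to $[2,1,-3]/6$. Then $(X,Y)=(-2,3)$, and (9) shows that $z$ is good. In the second case, multiply by $\sqrt{-3}$ if necessary to arrange $z_3=(\omega,\omega,\omega)^{\pm1}$. Its orbit has two points and its stabilizer is $S_3$. So (α), (7) and (γ), with $y=z_3$, show that $z$ is good.

**Infinite order.** The group $H_z$ has positive dimension, so it contains infinitely many regular torsion points near $z$. One of them is good. By openness some $sz$ is good, and (2) applies.

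This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

The converse statement follows from Lemma 5(b), because each $R_zu$ involves at most $|W|\dim V_\lambda$ plane waves.

For the estimate, let $\mathcal M$ be the set of real measures $\mu$ on $\{|x|\le r\}$ with $\|\mu\|\le1$ and $\int\varphi\,d\mu\ge\varepsilon$. It is compact and metrizable in the weak-* topology. With $\theta(t)=(\cos t,\sin t)$, put
$$\Phi_\mu(t)=\Big(\chi(w)\int e^{iw\theta(t)\cdot x}\,d\mu(x)\Big)_{w\in W}.$$
Each component is entire in $t$. None vanishes identically, since otherwise $\mu$ would annihilate all plane waves, and hence $\varphi$. The map $\mu\mapsto\Phi_\mu$ is continuous for locally uniform convergence on $\mathbb C$.

**Claim.** *There is an integer $k$ with the following property. For every $\mu\in\mathcal M$, one can remove at most $k$ points from the circle so that, on each remaining arc, $\Phi_\mu\ne0$ and $\Phi_\mu/|\Phi_\mu|$ has oscillation at most $1/5$.*

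By compactness, it suffices to prove this on a product neighbourhood of each pair $(\mu_0,t_0)$. By Rouché's theorem, for $\mu$ near $\mu_0$ we can factor
$$\Phi_{\mu,w}=p_{\mu,w}\,g_{\mu,w}$$
on a small disc about $t_0$. Here $p_{\mu,w}$ is a monic polynomial whose degree is the vanishing order of $\Phi_{\mu_0,w}$ at $t_0$. As $\mu\to\mu_0$, its roots tend to $t_0$ and $g_{\mu,w}\to g_{\mu_0,w}$ uniformly. Also $c_w=g_{\mu_0,w}(t_0)\ne0$.

Put $p=(c_wp_{\mu,w})_w$. On a small enough neighbourhood of $(\mu_0,t_0)$, the vectors $\Phi_\mu$ and $p$ have the same zeros, and elsewhere their normalizations differ by at most $1/20$.

The real and imaginary parts of the coordinates of $p/|p|$ lie in $[-1,1]$. Their derivatives are polynomials of bounded degree divided by $|p|^3$. So they are piecewise monotone, with a bounded number of pieces. A bounded number of cuts therefore makes the oscillation of $p/|p|$ at most $1/10$ on each piece. This proves the claim.

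Let $n$ be the number of points of the shell of $\lambda$ in an open fundamental sector of $W$. Then $n\ge\dim V_\lambda-2$. We may assume $n\ge k+1$, since otherwise the estimate is trivial for large $K$. Order these points by angle, and split them into $k+1$ consecutive blocks $I$, each with at least $n/(2k+2)$ points. Put
$$G_I(z)=\frac1{|I|}\sum_{\xi\in I}v_z(\xi)v_z(\xi)^*.$$
The diagonal entries equal $1$. For $w\ne w'$, the map $\xi\mapsto(w-w')\xi$ is at most two-to-one on a circle. By Parseval's identity, each off-diagonal entry has mean square at most $2/|I|$ on $\mathbb T$. By Chebyshev's inequality, outside a set of measure $O(1/n)$ we have $G_I(z)\ge\frac12\mathrm{Id}$ for all blocks.

Suppose that approximation within $\varepsilon$ fails at such a point $z$. By the Hahn–Banach theorem, some $\mu\in\mathcal M$ annihilates $R_zV_\lambda$. By (1),
$$\sum_w\Phi_{\mu,w}(\arg\xi)\,v_z(\xi)_w=0$$
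for every $\xi$ in the shell. One of the $k+1$ blocks spans an arc containing none of the removed points. So there is a unit vector $c$ with
$$\Big|\sum_wc_wv_z(\xi)_w\Big|^2\le\frac{|W|}{25}\le\frac{12}{25}$$
for all $\xi$ in that block. This contradicts $G_I(z)\ge\frac12\mathrm{Id}$. ∎

## 5. Proof of Theorem 3

We first recall the Robin spectra. Put $h_s(t)=\pi^{-1}\arctan(s/t)$ for $s,t>0$. In both cases there is an eigenbasis indexed by pairs of integers $m,n\ge0$, and each element is a sum of at most twelve exponentials with real frequencies. The eigenvalue is a fixed multiple of $Q(\mu,\nu)$, where $Q$ is an integral quadratic form, $\mu,\nu>0$, and
$$(m,n)=(\mu,\nu)-\mathbf d(\mu,\nu).$$

For the rectangle [3, §2], we have $Q=A\mu^2+B\nu^2$ and
$$\mathbf d=(2h_{s_1}(\mu),\,2h_{s_2}(\nu)),\qquad s_i=\sigma l_i/\pi.$$

For the equilateral triangle of inradius $r_0$, the description is due to McCartin [6]; see [4, §§2–3]. We have $Q=\mu^2+\mu\nu+\nu^2$. With $h=h_s$ and $s=3r_0\sigma/\pi$,
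$$\mathbf d=\big(2h(\mu)-h(\nu)+h(\mu+\nu),\ \ 2h(\nu)-h(\mu)+h(\mu+\nu)\big).$$

On the open quadrant, consider the analytic function
$$D(\mu,\nu)=Q(\mu,\nu)-Q\big((\mu,\nu)-\mathbf d(\mu,\nu)\big).$$
Expanding, as in the estimate of Robin–Neumann gaps in [4], gives respectively
$$D=4A\big(\mu h_{s_1}(\mu)-h_{s_1}(\mu)^2\big)+4B\big(\nu h_{s_2}(\nu)-h_{s_2}(\nu)^2\big),$$
$$D=3\big(\mu h(\mu)+\nu h(\nu)+(\mu+\nu)h(\mu+\nu)\big)-Q(\mathbf d).$$
Since $0<h_s<\frac12$ and $0<th_s(t)<s/\pi$, the function $D$ is bounded. So, for a fixed eigenvalue, the integer $Q(m,n)$ takes a bounded number of values. Since $(\mu,\nu)$ determines $(m,n)$, it suffices to bound the cardinality of the fibres
$$\{(\mu,\nu)\in(0,\infty)^2:Q(\mu,\nu)=q,\ D(\mu,\nu)=c\},\tag{10}$$
uniformly for all real $c$ and all large real $q$.

The function $D$ extends continuously to $\mu=0$. As $t\to\infty$, its limits are as follows.

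| | $\lim D(t,t)$ | $\lim D(0,t)$ |
|---|---|---|
| rectangle | $4(As_1+Bs_2)/\pi$ | $4Bs_2/\pi-A$ |
| triangle | $9s/\pi$ | $6s/\pi-3/4$ |

The two limits differ in each row. Hence, for large $q$, the function $D$ is nonconstant on the connected analytic arc $Q=q$. So each fibre (10) is discrete.

The map $(Q,D)$ is definable in the real field with $\arctan$. This structure is o-minimal, because $\arctan$ is definable from its restriction to $[-1,1]$, a restricted analytic function. In an o-minimal structure, the fibres of a definable map have a uniformly bounded number of connected components [7, 8]. The discrete fibres (10) therefore have uniformly bounded cardinality.

Thus the multiplicities are bounded. Every rescaled eigenfunction is then a combination of a bounded number of plane waves, and Lemma 5(b) gives strong failure. ∎
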